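\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vte}{\vt_\ep}
\newcommand{\vue}{\vu_\ep}
\newcommand{\tvr}{\tilde\vr}
\newcommand{\tvt}{\tilde\vt}
\newcommand{\tvu}{\tilde{\vu}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\DC}{C^\infty_c}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\tW}{\mathbb{W}}
\newcommand{\tM}{\mathbb{M}}
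\newcommand{\tB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \,{\rm d}x}
\newcommand{\intQ}[1]{\int_Q #1 \,{\rm d}x\,{\rm d}t}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bin}{\ \mbox{bounded in}\ }

\title{Viscous, compressible and heat-conducting liquids:\\ existence and weak-strong uniqueness\\ from the energy and entropy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier-Stokes-Fourier system with radiation and an equation of state of Mie-Gr\"uneisen type. The cold pressure grows like $\vr^\gamma$, the heat conductivity grows like $\vt^\alpha$, the shear viscosity may decay like $\vt^{-\beta}$, and the bulk viscosity may vanish. We prove that global weak solutions exist if $\alpha>\beta+5/3$ and $\gamma>3\alpha/(2\alpha-\beta-1)$, and that weak-strong uniqueness holds in the whole of this range. Earlier results required $\beta\le4$, $\alpha\ge\beta+16/3$, $\gamma>3$ for existence, and also $\beta<1$ for uniqueness. In particular, the radiative conductivity $\alpha=3$ is now admissible. Neither condition can be relaxed if the fluxes are to be equi-integrable by virtue of the energy and entropy bounds.
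\end{abstract}

\tableofcontents

\section{Introduction}

Let a fluid with density $\vr$, velocity $\vu$, and absolute temperature $\vt$ occupy a bounded domain $\Omega\subset R^3$. Under the action of a force $\vc f$, these fields obey the \emph{Navier-Stokes-Fourier system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p=\Div\tS+\vr\vc f,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)+\Div\Big(\frac{\vc q}{\vt}\Big)=\sigma,\qquad
\sigma=\frac1\vt\Big(\tS:\Grad\vu-\frac{\vc q\cdot\Grad\vt}{\vt}\Big).\label{i3}
\end{gather}
The pressure $p$, the internal energy $e$, and the entropy $s$ are functions of $(\vr,\vt)$ linked by Gibbs' relation
\begin{equation}\label{i4}
\vt Ds=De+pD(1/\vr).
\end{equation}
Writing $\tD\vu=\frac12(\Grad\vu+\Grad^t\vu)-\frac13\Div\vu\,\tI$, we take
\begin{equation}\label{i5}
\tS=\tS(\vt,\Grad\vu)=2\mu(\vt)\tD\vu+\eta(\vt)\Div\vu\,\tI,\qquad \vc q=-\kappa(\vt)\Grad\vt .
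\end{equation}
The boundary is no-slip and thermally insulated,
\begin{equation}\label{i6}
\vu|_{\partial\Omega}=0,\qquad \vc q\cdot\vc n|_{\partial\Omega}=0 .
\end{equation}

The large data theory of this problem depends on three exponents,
\[
p(\vr,0)\approx\vr^\gamma,\qquad \kappa(\vt)\approx(1+\vt)^\alpha,\qquad \mu(\vt)\approx(1+\vt)^{-\beta}.
\]
Heat transfer by radiation corresponds to $\alpha=3$. Gases have $\beta<0$, whereas \emph{liquids} become less viscous when heated, so that $\beta\ge0$.

Building on the barotropic theory of Lions \cite{Lions}, Feireisl \cite{F04} constructed weak solutions that satisfy a thermal energy inequality in place of \eqref{i3}. The formulation based on entropy, for which weak-strong uniqueness is available \cite{FN12}, was developed by Feireisl and Novotn\'y \cite{FN05}, \cite{FN}. The existence theorem in \cite[Chapter 3]{FN} concerns gases with $\gamma=5/3$, $\alpha=3$, and $-1\le\beta<-2/5$. Its later extensions to open systems \cite{ChF}, \cite{FN21} also use a growing viscosity. For steady flows, the range $-1\le\beta\le0$ has recently been treated by Kreml et al.\ \cite{KPPS} and by Guo and Pokorn\'y \cite{GP}.

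For liquids, the closest work, and to our knowledge still the best result, is that of Feireisl, Novotn\'y, and Sun \cite{FNS}. Assuming $\eta\approx\mu$ when $\beta>0$, they prove existence for
\begin{equation}\label{i7}
0\le\beta\le4,\qquad\alpha\ge\beta+\frac{16}3,\qquad\gamma>3,
\end{equation}
and weak-strong uniqueness if, moreover, $\beta<1$ and $\alpha\ge\frac{8}{5(1-\beta)}$. This leaves out $\alpha=3$, even for constant viscosities. Our goal is to show the following.

\begin{itemize}
\item Weak solutions exist globally in time if
\begin{equation}\label{i8}
\alpha>\beta+\frac53,\qquad\gamma>\frac{3\alpha}{2\alpha-\beta-1}.
\end{equation}
The exponent $\beta$ may be arbitrarily large. The lower bound for $\gamma$ always lies in $(\frac32,3)$. For $\alpha=3$, the conditions read $\beta<\frac43$, $\gamma>\frac{9}{5-\beta}$.
\item Weak-strong uniqueness holds whenever $\alpha\ge\beta+\frac53$, and therefore in the whole existence range.
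\item The bulk viscosity may vanish, and $(1+\vt)^{-\beta}$ need only be a \emph{lower} bound for $\mu$.
\end{itemize}

The proofs also cover $-1<\beta<0$ with $\alpha>\frac53$. At $\gamma=5/3$, $\alpha=3$, condition \eqref{i8} gives back the threshold $\beta<-2/5$ of \cite{FN}, although for a different class of state equations.

The restriction $\alpha\ge\beta+\frac{16}{3}$ arises in \cite{FNS} from estimating $\tS:\Grad\vu$ by the thermal energy balance. We use only the bound on $\sigma$. The velocity gradient is then not known to be square integrable, and if $\eta=0$, the dissipation gives no pointwise control of $\Div\vu$. Two observations make up for this. First, the correlation between the oscillations of $\vr$ and those of $\Div\vu$ still obeys a pointwise bound, see \eqref{g20}. It places the amplitude of the density oscillations exactly in the space dual to that of $\Grad\vu$. Second, in the relative energy inequality, the errors caused by the degenerate viscosity can be absorbed by the dissipation due to heat conduction, see \eqref{w7}.

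\begin{Remark}
We use the weak formulation of \cite{FN}, with the entropy inequality and the total energy equality. The solutions of \cite{FNS} satisfy, in addition, an integrated thermal energy inequality. We neither use it nor claim it outside the range \eqref{i7}.
\end{Remark}

The hypotheses are listed in Section \ref{P}. Existence is proved in Section \ref{g} and weak-strong uniqueness in Section \ref{w}. Section \ref{o} explains in what sense \eqref{i8} is optimal.

\section{Preliminaries, hypotheses}\label{P}

We write $Q=(0,T)\times\Omega$ and $L^l(X)=L^l(0,T;X(\Omega))$. The exponent conjugate to $l$ is $l'$. The notation $A\lesssim B$ means $A\le cB$ with a constant independent of the approximation parameters, and $A\approx B$ means $A\lesssim B\lesssim A$. Functions on $\Omega$ are extended by zero.

\subsection{Constitutive relations}\label{CR}

As in \cite{FN05}, \cite{FNS}, the state equations include radiation:
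\begin{equation}\label{P1}
p=p_F+\frac a3\vt^4,\qquad e=e_F+a\frac{\vt^4}{\vr},\qquad s=s_F+\frac{4a}{3}\frac{\vt^3}{\vr},\qquad a>0 .
\end{equation}
Here $p_F\in C^2((0,\infty)^2)\cap C^1([0,\infty)^2)$ and $e_F,s_F\in C^1((0,\infty)^2)$ satisfy \eqref{i4}. We suppose
\begin{gather}
\partial_\vr p_F>0\ \mbox{for}\ \vr,\vt>0,\qquad p_F(0,\vt)=0,\qquad
\underline p\vr^\gamma\le p_c(\vr)\equiv p_F(\vr,0)\le\Ov p(1+\vr)^\gamma,\label{P2}\\
|\partial_\vt p_F(\vr,\vt)|\lesssim1+\vr^{\Gamma/3}+\vt^3\quad\mbox{for}\ 0<\vt<\Theta_c(\vr),\label{P3}
\end{gather}
where $\underline p>0$, $\Theta_c$ is continuous, $\Theta_c(\vr)\ge c_0\vr^{\Gamma/4}-1$ with $c_0>0$, and
\begin{equation}\label{P4}
\gamma>\frac32,\qquad \Gamma>3,\qquad\gamma\le\Gamma\le\frac{9\gamma}4,\qquad\Gamma<\frac32(\gamma+1).
\end{equation}
The energy $e_F$ is non-negative and tends to zero as $(\vr,\vt)\to(0,0)$, and
\begin{equation}\label{P5}
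c_v\equiv\partial_\vt e_F\in C([0,\infty)^2),\qquad c_v\approx(1+\vt)^\omega,\qquad0\le\omega\le\frac12 .
\end{equation}
Finally, \emph{only in the case} $\gamma<3$, we require
\begin{equation}\label{P6}
\partial_\vr p_F(\vr,\vt)\gtrsim\vr^{\gamma-1}.
\end{equation}
For $\Gamma=\gamma>3$ these are the hypotheses of \cite{FNS}. For any $\gamma>\frac32$, they are met by $p_F=\vr^\gamma+\vr\vt$, $e_F=\vr^{\gamma-1}/(\gamma-1)+\vt$.

The following consequences are obtained along the lines of \cite[Section 4]{FN05}.

\begin{Lemma}\label{LP1}
The functions $\vr e_F$, $\vr s_F$ extend continuously by zero to $\vr=0$, $\vt>0$. With $J=1+\vr^{\Gamma/3}+\vr\vt^{1/2}+\vt^3$ and some $c_1,c_2>0$,
\begin{gather}
J\lesssim 1+p\approx1+\vr^\gamma+\vt^4,\qquad1+\vr e\approx1+\vr^\gamma+\vt^4+\vr\vt^{1+\omega},\label{P7}\\
|\vr s|\lesssim J+\vr|\log\vt|,\qquad\vr s\le c_1J-c_2\vr|\log\vt|.\label{P8}
\end{gather}
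\end{Lemma}

\begin{proof}
If $\vt<\Theta_c(\vr)$, then $|p_F-p_c|\lesssim\vt+\vt\vr^{\Gamma/3}+\vt^4$. Since $\Gamma/3\le3\gamma/4$ and $p_F\ge0$, Young's inequality gives both bounds on $p$. If $\vt\ge\Theta_c(\vr)$, then $\vr\le\vr_*=((\vt+2)/c_0)^{4/\Gamma}$ and $\vt<\Theta_c(\vr_*)$. Hence $\vr^\gamma\lesssim1+\vt^4$ and $0\le p_F(\vr,\vt)\le p_F(\vr_*,\vt)\lesssim1+\vt^4$. The bound on $J$ follows from Young's inequality.

By \eqref{i4}, $\vr^2\partial_\vr e_F=p_F-\vt\partial_\vt p_F$ and $\vr^2\partial_\vr s_F=-\partial_\vt p_F$. Up to additive constants,
\[
e_F=\int_1^\vr\frac{p_c(z)}{z^2}\dd z+\int_0^\vt c_v(\vr,z)\dd z,\qquad
s_F=-\int_1^\vr\frac{\partial_\vt p_F(z,1)}{z^2}\dd z+\int_1^\vt\frac{c_v(\vr,z)}{z}\dd z .
\]
The function $\partial_\vt p_F(z,1)$ is continuous, vanishes at $z=0$, and is $O(z^{\Gamma/3})$ as $z\to\infty$. The remaining claims now follow from \eqref{P2} and \eqref{P5}.
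\end{proof}

\subsection{Transport coefficients}\label{TC}

We suppose that $\kappa\in C[0,\infty)$, that $\mu$, $\eta$ are locally Lipschitz in $(0,\infty)$, and that
\begin{equation}\label{P9}
\kappa\approx(1+\vt)^\alpha,\qquad\mu\gtrsim(1+\vt)^{-\beta},\qquad\eta\ge0,\qquad\vt(\mu+\eta)\lesssim(1+\vt)^\alpha,
\end{equation}
where
\begin{equation}\label{P10}
\beta>-1,\qquad\alpha>\frac53,\qquad\alpha\ge\beta+\frac53 .
\end{equation}
For instance, $\mu=\vt^{-\beta}$ with $0\le\beta\le1$ and $\eta=0$ is allowed. We fix the exponents
\begin{equation}\label{P11}
\lambda=\frac{1+\beta}{\alpha}\in(0,1),\quad q=\frac2{1+\lambda},\quad r=\frac6{3+\lambda},\quad r^*=\frac6{1+\lambda},\quad\gamma_0=\frac3{2-\lambda}.
\end{equation}
Thus $q>1$, $\frac32<r<2$, $r^*>3$, $W^{1,r}(\Omega)\hookrightarrow L^{r^*}(\Omega)$, and $\frac32<\gamma_0<3$. The second condition in \eqref{i8} reads $\gamma>\gamma_0$, or equivalently
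\begin{equation}\label{P12}
\frac{\gamma+1}{2\gamma}+\frac1{r^*}<1 .
\end{equation}

\subsection{Auxiliary results}

Let $\cA=\Grad\Delta^{-1}$ and $\cR=\Grad\otimes\Grad\Delta^{-1}$ on $R^3$. We use the following standard facts.

\medskip\noindent
{\bf (K) Korn's inequality.} For $\vc v\in W^{1,l}_0(\Omega;R^3)$, $l>1$, we have $\Div\vc v=\frac32\cR:\tD\vc v$ and $\Delta\vc v=2\Div\tD\vc v-\frac13\Grad\Div\vc v$. The Calder\'on-Zygmund and H\"older inequalities then give
\[
\|\vc v\|_{W^{1,r}_0(\Omega)}\lesssim\|W\|_{L^3(\Omega)}^{\lambda/2}\|G\|_{L^2(\Omega)}\quad\mbox{whenever}\quad|\tD\vc v|\le W^{\lambda/2}G .
\]

\noindent
{\bf (P) Poincar\'e's inequality.} If $\vr\ge0$, $\intO\vr\ge M>0$, and $\|\vr\|_{L^{6/5}(\Omega)}\le M'$, then
$\|v\|_{L^6(\Omega)}\le c(M,M')(\|\Grad v\|_{L^2(\Omega)}+\intO{\vr|v|})$.

\medskip\noindent
{\bf (E) A consequence of Egorov's theorem.} Let $a^i_n\to a^i$ a.e.\ and $h^i_n\wto h^i$ in $L^1(Q)$ for finitely many $i$. If $\sum_ia_n^ih_n^i$ is equi-integrable, it converges to $\sum_ia^ih^i$ weakly in $L^1(Q)$.

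\medskip\noindent
{\bf (R) Renormalization} (DiPerna and Lions \cite{DL}). Let $\vu\in L^1(W_0^{1,1})$, $F\in L^1(Q)$, and let $B\in L^\infty(Q)\cap C_{\rm weak}([0,T];L^1(\Omega))$ solve $\partial_tB+\Div(B\vu)=F$ in $\cD'((0,T)\times R^3)$. Then $B\in C([0,T];L^1(\Omega))$ and, for $b\in C^1$ with $b(0)=0$,
\[
\partial_tb(B)+\Div(b(B)\vu)+(Bb'(B)-b(B))\Div\vu=b'(B)F .
\]

\noindent
{\bf (C) Commutator lemma} (\cite[Lemma 3.4]{FNP}). If $v_n\wto v$ in $L^{l_1}(R^3)$ and $w_n\wto w$ in $L^{l_2}(R^3)$, where $l_1,l_2<\infty$ and $\frac1{l_1}+\frac1{l_2}=\frac1l<1$, then
$v_n\cR_{ij}[w_n]-w_n\cR_{ij}[v_n]\wto v\cR_{ij}[w]-w\cR_{ij}[v]$ in $L^l(R^3)$.

\medskip
We also need an $L^1$ version of \cite[Lemma 5.1]{Lions}.

\begin{Lemma}\label{LP2}
Let $g_n\wto g$ in $L^1(Q)$ and $\partial_tg_n=\Div\vc F_n+\Sigma_n$, where $\vc F_n$ is bounded in $L^1(Q)$ and $\Sigma_n$ are locally uniformly bounded measures. Let $h_n$ be bounded in $L^\infty(Q)\cap L^2(W^{1,2})$, $h_n\wto h$. Then $g_nh_n\wto gh$ in $L^1(Q)$.
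\end{Lemma}

\begin{proof}
Fix $\xi\in\DC(Q)$ and let $[\cdot]_\delta$ denote an even mollification in $x$. On the support of $\xi$, the functions $h_n-[h_n]_\delta$ are bounded and tend to zero in $L^2$ as $\delta\to0$, uniformly in $n$. Since $g_n$ is equi-integrable, it suffices to pass to the limit in $\intQ{\xi g_n[h_n]_\delta}=\intQ{[\xi g_n]_\delta h_n}$ for fixed $\delta$. The sequence $[\xi g_n]_\delta$ is bounded in $BV(R^4)$, so it converges strongly in $L^1$.
\end{proof}

\section{Existence theory}\label{g}

We consider measurable initial data with finite energy and entropy:
\begin{equation}\label{g1}
\vr_0\ge0,\quad\intO{\vr_0}>0,\quad\vt_0>0,\quad
\vr_0^\gamma+\vt_0^4+\vr_0\big(|\vu_0|^2+\vt_0^{1+\omega}+|\log\vt_0|\big)\in L^1(\Omega).
\end{equation}

\subsection{Weak solutions}\label{WS}

A \emph{weak solution} is a triple $[\vr,\vt,\vu]$ with $\vr\ge0$, $\vt>0$ a.e., and
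\begin{gather*}
\vr\in C([0,T];L^1(\Omega))\cap C_{\rm weak}([0,T];L^\gamma(\Omega)),\qquad
\vr\vu\in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}(\Omega)),\\
\vt\in L^\infty(L^4),\qquad\log\vt,\ \vt^{\alpha/2}\in L^2(W^{1,2}),\qquad\vu\in L^l(W^{1,l}_0)\ \mbox{for some}\ l>1,
\end{gather*}
that satisfies the relations below. All densities and fluxes in these relations, as well as $\sigma$, are required to be integrable in $Q$. The values at $t=0$ are computed from $[\vr_0,\vt_0,\vu_0]$.

\subsubsection{Equation of continuity}

Let $\cB$ be the set of $b\in C^1[0,\infty)$ with $b(0)=0$ that are constant for large arguments. If $b\in\cB$ or $b(z)=z$, then
\begin{equation}\label{g2}
\Big[\intO{b(\vr)\varphi}\Big]_{t=0}^{t=\tau}=\int_0^\tau\!\!\intO{\Big(b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\varphi\Big)}\dt
\end{equation}
for all $\tau\in[0,T]$ and $\varphi\in C^\infty(\Ov Q)$.

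\subsubsection{Momentum balance}

For all $\tau\in[0,T]$ and $\varphi\in\DC([0,T]\times\Omega;R^3)$,
\begin{equation}\label{g3}
\Big[\intO{\vr\vu\cdot\varphi}\Big]_{t=0}^{t=\tau}=\int_0^\tau\!\!\intO{\Big(\vr\vu\cdot\partial_t\varphi+(\vr\vu\otimes\vu+p\tI-\tS):\Grad\varphi+\vr\vc f\cdot\varphi\Big)}\dt .
\end{equation}

\subsubsection{Entropy and energy balance}

For a.a.\ $\tau\in(0,T)$ and all non-negative $\varphi\in C^\infty(\Ov Q)$, with $\sigma$ as in \eqref{i3},
\begin{gather}
\Big[\intO{\vr s\varphi}\Big]_{t=0}^{t=\tau}\ge\int_0^\tau\!\!\intO{\Big(\vr s(\partial_t\varphi+\vu\cdot\Grad\varphi)+\frac{\vc q}\vt\cdot\Grad\varphi+\sigma\varphi\Big)}\dt,\label{g4}\\
\Big[\intO{\Big(\frac12\vr|\vu|^2+\vr e\Big)}\Big]_{t=0}^{t=\tau}=\int_0^\tau\!\!\intO{\vr\vc f\cdot\vu}\dt .\label{g5}
\end{gather}

\subsection{Global in time weak solutions}

Our main result reads as follows.

\begin{Theorem}\label{Tg}
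Let $\Omega\subset R^3$ be a bounded domain of class $C^{2+\delta_0}$, $\delta_0>0$. Let $T>0$ and $\vc f\in L^\infty(Q;R^3)$. Assume the hypotheses of Sections \ref{CR}, \ref{TC}, with
\[
\alpha>\beta+\frac53,\qquad\gamma>\frac{3\alpha}{2\alpha-\beta-1}.
\]
Then, for any data satisfying \eqref{g1}, the Navier-Stokes-Fourier system has a weak solution in $Q$ in the sense of Section \ref{WS}. Moreover, $\vu\in L^q(0,T;W^{1,r}_0(\Omega;R^3))$ with $q$, $r$ given by \eqref{P11}.
\end{Theorem}

The proof occupies the remainder of this section.

\subsubsection{Approximate solutions}

The only existence result we borrow is the non-degenerate case $\beta=0$ of \cite[Theorem 3.1]{FNS}. The regularity of $\log\vt$ and $\vt^{\alpha/2}$ is established in \cite[Section 3.2.1]{FNS}.

\begin{Proposition}[\cite{FNS}]\label{Pg}
Let $\Omega$, $\vc f$ be as above. Let the hypotheses of Section \ref{CR} hold with $\Gamma=\gamma>3$. Let $\kappa\approx(1+\vt)^\alpha$ be smooth, $\alpha\ge\frac{16}3$, and let $\mu,\eta\in W^{1,\infty}[0,\infty)$ be bounded away from zero. If $\vu_0\in L^2(\Omega;R^3)$ and $\vr_0,\vt_0\in L^\infty(\Omega)$ have positive lower bounds, then a weak solution exists in $Q$.
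\end{Proposition}

For $0<\ep<1$, put $\langle\vt\rangle_\ep=\max\{\ep,\min\{\vt,1/\ep\}\}$ and $\alpha_1=\max\{\alpha,\frac{16}3,1+\frac1\lambda\}$. Choose a smooth $\hat\kappa_\ep$ with $|\hat\kappa_\ep-\kappa|\le\frac\ep2\inf\kappa$. We replace $p$, $e$ by $p+\ep\vr^\Gamma$, $e+\ep\vr^{\Gamma-1}/(\Gamma-1)$, keep $s$, and take
\[
\mu_\ep=\mu(\langle\vt\rangle_\ep),\qquad\eta_\ep=\eta(\langle\vt\rangle_\ep)+\ep,\qquad\kappa_\ep=\hat\kappa_\ep+\ep(1+\vt)^{\alpha_1}.
\]
Uniformly in $\ep$,
\begin{equation}\label{g6}
\vt(\mu_\ep+\eta_\ep)\lesssim(1+\vt)^\alpha,\qquad\frac{\vt}{\mu_\ep}\lesssim\kappa_\ep^\lambda .
\end{equation}
The first bound follows from \eqref{P9}, as $\alpha>1$. For the second one, we have $\mu_\ep\gtrsim(1+\vt)^{-\beta}$ unless $\beta<0$ and $\vt>1/\ep$. In that case $\mu_\ep\gtrsim1$ and $\kappa_\ep\ge\vt^{\alpha_1-1}\ge\vt^{1/\lambda}$.

The approximate data are
\[
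\vr_{0,\ep}=\min\{\vr_0,\ep^{-1/(2\Gamma)}\}+\ep,\qquad\vt_{0,\ep}=\langle\vt_0\rangle_\ep,\qquad\vu_{0,\ep}=\vu_01_{\{|\vu_0|\le\ep^{-1/4}\}}.
\]
By Lemma \ref{LP1} and dominated convergence, their density, momentum, total energy, and entropy converge in $L^1(\Omega)$ to those of the original data.

Proposition \ref{Pg}, applied with the exponents $\Gamma$ and $\alpha_1$, provides weak solutions $[\vre,\vte,\vue]$. From now on, the transport coefficients with index $\ep$ are evaluated at $\vte$, and $p_\ep$, $e_\ep$, $s_\ep$, $\tS_\ep$, $\vc q_\ep$ denote the fields of the approximate problem. In particular, $p_\ep=p(\vre,\vte)+\ep\vre^\Gamma$.

\subsubsection{Uniform bounds}

{\bf Step 1: Energy and entropy estimates}

\medskip
The mass is conserved. By \eqref{g5}, Gronwall's lemma, and \eqref{P7},
\begin{equation}\label{g7}
\vre|\vue|^2,\ \vre^\gamma,\ \vte^4,\ p_\ep\bin L^\infty(L^1),\qquad\vre\vue\bin L^\infty(L^{\frac{2\gamma}{\gamma+1}}).
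\end{equation}
Taking $\varphi=1$ in \eqref{g4} and using \eqref{P8}, we bound $\vre\log\vte$ in $L^\infty(L^1)$ and find
\begin{equation}\label{g8}
G_\ep\equiv\Big(\frac{\tS_\ep:\Grad\vue}{\vte}\Big)^{1/2},\quad\sqrt{\kappa_\ep}\,\Grad\log\vte\quad\bin L^2(Q).
\end{equation}
Note that $|\{\vte(t,\cdot)>K\}|\lesssim K^{-4}$. We apply (P) to $\log\vte$ with the weight $\vre$, and to $(1+\vte)^{\alpha/2}$ and $\sqrt\ep(1+\vte)^{\alpha_1/2}$ with the weight $1_{\{\vte\le K\}}$, $K$ large. All three functions are then bounded in $L^2(W^{1,2})$. Together with \eqref{g7}, this gives
\begin{equation}\label{g9}
\kappa_\ep\bin L^1(L^3),\qquad\vte\bin L^\alpha(L^{3\alpha})\cap L^{\alpha+8/3}(Q).
\end{equation}
By \eqref{g6}, $|\tD\vue|\lesssim\kappa_\ep^{\lambda/2}G_\ep$. Hence (K) yields
\begin{equation}\label{g10}
\vue\bin L^q(W_0^{1,r})\hookrightarrow L^q(L^{r^*}).
\end{equation}

\noindent
{\bf Step 2: Estimates of the fluxes}

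\medskip
We claim that
\begin{equation}\label{g11}
\tS_\ep,\quad\vre\vue\otimes\vue,\quad\vte^4,\quad\vre\vte^{3/2},\quad\vre s_\ep,\quad\vre s_\ep\vue\quad\bin L^l(Q)\ \mbox{for some}\ l>1 .
\end{equation}
Put $\nu_\ep=\frac43\mu_\ep+\eta_\ep$. Then
\begin{equation}\label{g12}
|\tS_\ep|^2\le3\nu_\ep\vte G_\ep^2\lesssim(1+\vte)^\alpha G_\ep^2,
\end{equation}
so \eqref{g9} gives the claim for $\tS_\ep$, and also a bound in $L^1(L^{3/2})$. For the convective term we use \eqref{g7}, \eqref{g10}, and \eqref{P12}. Since $\alpha>\frac53$, we have $\alpha+\frac83>4$, $\frac{2\alpha}3>1$, and $\frac1\gamma+\frac1{2\alpha}<1$, which settles $\vte^4$ and $\vre\vte^{3/2}$. The bound for $\vre s_\ep$ follows from \eqref{P8}, \eqref{g7}, and the bound for $\log\vte$ in $L^2(L^6)$.

For the entropy flux, \eqref{P8} gives
\[
|\vre s_\ep\vue|\lesssim\Big(\vre^{\Gamma/3-1/2}+\sqrt{\vre}\big(\vte^{1/2}+|\log\vte|\big)\Big)\sqrt{\vre}|\vue|+(1+\vte^3)|\vue| .
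\]
The large bracket is bounded in $L^2(L^l)$ for some $l>2$, because $\frac{2\Gamma}{3}-1<\gamma$ and $\gamma>\frac32$. Next, $\vte^3=\vte^{8/3}\vte^{1/3}$ is bounded in $L^{3\alpha}(L^{9\alpha/(6\alpha+1)})$ by \eqref{g7}, \eqref{g9}. When we multiply by \eqref{g10}, the reciprocal exponents in time and in space add up to
\begin{equation}\label{g13}
\frac1{3\alpha}+\frac1q=\frac12+\frac{\beta+5/3}{2\alpha},\qquad\frac23+\frac1{9\alpha}+\frac1{r^*}=\frac56+\frac{\beta+5/3}{6\alpha}.
\end{equation}
Both numbers are less than one precisely when $\alpha>\beta+\frac53$. This proves \eqref{g11}.

Finally, \eqref{g9} and H\"older's inequality give $\int_{\{\vte>K\}}\kappa_\ep\dd x\dt\lesssim K^{-8/3}$. Thus $\kappa_\ep$ is equi-integrable. By \eqref{g8}, so is $\vc q_\ep/\vte=-\kappa_\ep\Grad\log\vte$.

\medskip\noindent
{\bf Step 3: Pressure estimates}

\medskip
We drop the index $\ep$ for a moment. Let $B\in L^\infty(Q)$ and $F\in L^q(L^r)$ satisfy $\partial_tB+\Div(B\vu)=F$ in $\cD'((0,T)\times R^3)$. The test function $\xi\cA[B]$, $\xi\in\DC(Q)$, turns \eqref{g3} into
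\begin{equation}\label{g14}
\begin{split}
\intQ{\xi\big(pB-\tS:\cR[B]\big)}
&=\intQ{\Big(\vu\cdot\big(B\cR[\xi\vr\vu]-\cR[B]\xi\vr\vu\big)-\xi\vr\vu\cdot\cA[F]\Big)}\\
&-\intQ{\cA[B]\cdot\Big((\vr\vu\otimes\vu+p\tI-\tS)\Grad\xi+\vr\vu\,\partial_t\xi+\xi\vr\vc f\Big)}.
\end{split}
\end{equation}
To justify this, mollify $B$ in $(t,x)$. The mollifications of $B$ and $\cA[B]$ converge boundedly a.e., so only $p\in L^1(Q)$ is needed. Those of $\cR[B]$ converge locally in every $L^l$, $l<\infty$, which matches \eqref{g11}. Those of $\partial_t\cA[B]=\cA[F]-\cR[B\vu]$ converge locally in $L^q(L^{r^*})$, which suffices by \eqref{P12}.

Fix a smooth concave $T_1$ with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. Put $T_k(z)=kT_1(z/k)$. Choose $0<\delta<\frac13$ such that $\frac{\gamma+1}{2\gamma}+\frac1{r^*}+\delta<1$, and use \eqref{g14} with
\[
B=b(\vre),\qquad F=\big(b(\vre)-\vre b'(\vre)\big)\Div\vue,\qquad b=(1+T_k)^\delta-1 .
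\]
Since $|b|+|zb'|\lesssim(1+z)^\delta$, the following bounds are uniform in $k$ and $\ep$: $B$ and $\cR[B]$ in $L^\infty(L^{1/\delta})$, $\cA[B]$ in $L^\infty(Q)$, and $\cA[F]$ in $L^q(L^l)$ with $\frac1l=\frac1{r^*}+\delta$. Hence all terms in \eqref{g14} other than the one with $pB$ are bounded. Letting $k\to\infty$, we get
\begin{equation}\label{g15}
\intQ{\xi\,p_\ep\vre^\delta}\le c(\xi)\quad\mbox{for all}\ \xi\in\DC(Q),\ \xi\ge0 .
\end{equation}
On $\{\vre\le K\}$ we have $p_\ep\le c(K)(1+\vte^4)$. By \eqref{g11} and \eqref{g15}, $p_\ep$ is therefore equi-integrable on compact subsets of $Q$.

By \eqref{g7}, it does not concentrate at $t=0$ or $t=T$. To exclude concentration at $\partial\Omega$, take $l\in(1,\frac32)$ as in \eqref{g11} and fix $\zeta\in\DC(\Omega)$ with integral one. For $h\in\DC(\Omega)$, Bogovskii's theorem \cite[Section III.3]{Galdi} provides $\varphi\in\DC(\Omega;R^3)$ with $\Div\varphi=h-\zeta\intO h$ and $\|\varphi\|_{W^{1,l'}}\lesssim\|h\|_{L^{l'}}$. Inserting $\varphi$ in \eqref{g3}, we obtain $|\intQ{p_\ep h}|\lesssim\|h\|_{L^{l'}}$. Thus $\int_0^Tp_\ep\dt$ is bounded in $L^l(\Omega)$. Recalling \eqref{P7}, \eqref{g11}, and that $\ep\vre^\Gamma\to0$ in measure, we conclude:
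\begin{equation}\label{g16}
p_\ep,\ \vre e_\ep\ \mbox{are equi-integrable in}\ Q,\qquad\ep\vre^\Gamma\to0\ \mbox{in}\ L^1(Q).
\end{equation}

\subsubsection{Proof of Theorem \ref{Tg}}

We let $\ep\to0$, passing to subsequences as needed. A bar denotes the weak limit in $L^1(Q)$, and $\Ov b$ stands for the limit of $b(\vre)$. By separability, one subsequence serves for all $b\in\cB$.

\medskip\noindent
{\bf Step 1: Weak limits}

\medskip
We have $\vue\wto\vu$ in $L^q(W^{1,r}_0)$. By \eqref{g2}, \eqref{g3}, and the Arzel\`a-Ascoli theorem, the sequences $\vre$, $b(\vre)$, and $\vre\vue$ converge in $C_{\rm weak}([0,T];L^l(\Omega))$, with $l=\gamma$, any finite $l>1$, and $l=\frac{2\gamma}{\gamma+1}$, respectively.

For $l>(r^*)'$, the space $L^l(\Omega)$ is compactly embedded in the dual of $W^{1,r}(\Omega)$. This gives the following rule.

\medskip\noindent
{\bf (W)} If $v_\ep$ is bounded in $L^\infty(L^l)$, $l>(r^*)'$, $v_\ep(t)\wto v(t)$ for a.a.\ $t$, and $w_\ep\wto w$ in $L^q(W^{1,r})$, then $v_\ep w_\ep\wto vw$ in $L^1(Q)$.

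\medskip
In view of \eqref{P12}, we get successively $\Ov{\vr\vu}=\vr\vu$, $\Ov{b\vu}=\Ov b\vu$, and $\Ov{\vr\vu\otimes\vu}=\vr\vu\otimes\vu$.

\medskip\noindent
{\bf Step 2: Pointwise convergence of the temperature}

\medskip
We follow the argument of \cite[Chapter 3]{FN}, which relies on $a>0$. For $\Psi\in W^{1,\infty}(R)$, Lemma \ref{LP2} applies to $h_\ep=\Psi(\log\vte)$ and $g_\ep=b(\vre)$, $b\in\cB$. Hence the Young measure of $(\vre,\log\vte)$ is a product $Y_{t,x}\otimes Z_{t,x}$ of probability measures on $[0,\infty)$ and on $R$.

The lemma also applies to $g_\ep=\vre s_\ep$. Indeed, by \eqref{g4}, the distribution $\partial_t(\vre s_\ep)+\Div(\vre s_\ep\vue+\vc q_\ep/\vte)$ is a non-negative measure. It is locally uniformly bounded, since the entropy and its flux are bounded in $L^1(Q)$. With $\Psi=\arctan$ and $S(z,y)=zs(z,\exp y)$, the resulting identity reads
\[
\iiint\big(S(z,y_1)-S(z,y_2)\big)\big(\Psi(y_1)-\Psi(y_2)\big)\dd Z(y_1)\dd Z(y_2)\dd Y(z)=0\quad\mbox{a.e.\ in}\ Q .
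\]
The function $S(z,\cdot)$ is strictly increasing for every $z\ge0$, including $z=0$. So $Z$ is a Dirac mass, and
\begin{equation}\label{g17}
\vte\to\vt\ \mbox{a.e.\ in}\ Q,\qquad0<\vt<\infty,\qquad\log\vt,\ \vt^{\alpha/2}\in L^2(W^{1,2}).
\end{equation}
By (E), $\tS_\ep\wto\tS=\tS(\vt,\Grad\vu)$ and $\vc q_\ep/\vte\wto-\kappa(\vt)\Grad\log\vt$. In particular, the limit satisfies \eqref{g3} with the pressure $\Ov p=\int p(z,\vt)\dd Y(z)\in L^\infty(L^1)$.

\medskip\noindent
{\bf Step 3: Effective viscous flux}

\medskip
Put $\nu=\frac43\mu(\vt)+\eta(\vt)$. For $b\in\cB$, define the following functions on $Q$:
\begin{equation}\label{g18}
C[b]=\Ov{b(\vr)\Div\vu}-\Ov b\,\Div\vu,\qquad
d_l[b]=\Big(\iint|b(y)-b(z)|^l\dd Y(y)\dd Y(z)\Big)^{1/l}.
\end{equation}

\begin{Lemma}\label{Lg1}
There is $G\in L^2(Q)$ such that, for every $b\in\cB$, a.e.\ in $Q$,
\begin{gather}
\nu\,C[b]=\frac12\iint\big(p(y,\vt)-p(z,\vt)\big)\big(b(y)-b(z)\big)\dd Y(y)\dd Y(z),\label{g19}\\
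|C[b]|\le\Big(\frac\vt\nu\Big)^{1/2}G\,d_2[b].\label{g20}
\end{gather}
\end{Lemma}

Relation \eqref{g19} is Lions' effective viscous flux identity \cite{Lions} in the present setting.

\begin{proof}
Compare \eqref{g14} for $B=b(\vre)$ with the same identity for the limit fields, the pressure $\Ov p$, and $B=\Ov b$. The right-hand sides converge. For the commutator, use (C) at each fixed time and then (W). For the term with $\cA[F]$, use (W). For the last integral, note that $\cA:L^l(\Omega)\to C(\Ov\Omega)$ is compact for $l>3$, so that
\[
\vc z_\ep\equiv\cA[b(\vre)-\Ov b]\to0\quad\mbox{uniformly in}\ \Ov Q .
\]
Put $\tW_\ep=\Grad\vc z_\ep=\cR[b(\vre)-\Ov b]$. Since $\tS_\ep:\cR[\Ov b]\wto\tS:\cR[\Ov b]$, we obtain
\begin{equation}\label{g21}
\tS_\ep:\tW_\ep\wto\Ov{p\,b}-\Ov p\,\Ov b .
\end{equation}
By \eqref{g16} and \eqref{g17}, this limit is the right-hand side of \eqref{g19}.

The matrix $\tW_\ep$ is symmetric, has trace $b(\vre)-\Ov b$, and is bounded in $L^l(Q)$ for all finite $l$. We use the div-curl identity
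\[
\Grad\vc v:\tW_\ep-\Div\vc v\;{\rm tr}\,\tW_\ep=\sum_j\partial_j\big(\vc z_\ep\cdot\Grad v^j-z_\ep^j\,\Div\vc v\big)
\]
with $\vc v=\vue$ and with $\vc v=\vc z_\ep$. In both cases the right-hand side tends to zero in $\cD'(Q)$. Consequently,
\begin{equation}\label{g22}
\Grad\vue:\tW_\ep\wto C[b],\qquad\Div\vue\;{\rm tr}\,\tW_\ep\wto C[b],\qquad|\tW_\ep|^2\wto\tfrac12d_2[b]^2\qquad\mbox{in}\ L^1(Q).
\end{equation}
The sequence $\tS_\ep:\tW_\ep=2\mu_\ep\Grad\vue:\tW_\ep+(\eta_\ep-\frac23\mu_\ep)\Div\vue\,{\rm tr}\,\tW_\ep$ is equi-integrable by \eqref{g11}. By (E), its weak limit is $\nu C[b]$. This proves \eqref{g19}.

Next, \eqref{g12} gives $(\nu_\ep\vte)^{-1/2}|\tS_\ep:\tW_\ep|\le\sqrt3\,G_\ep|\tW_\ep|$. By (E) again, $(\nu_\ep\vte)^{-1/2}\tS_\ep:\tW_\ep\wto(\nu/\vt)^{1/2}C[b]$. Let $\mathfrak m$ be the weak-$*$ limit of $\frac32G_\ep^2$ in the space of measures on $\Ov Q$. For any closed ball $U\subset Q$, the Cauchy-Schwarz inequality and \eqref{g22} yield
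\[
\Big|\int_U(\nu/\vt)^{1/2}C[b]\dd x\dt\Big|^2\le\mathfrak m(U)\int_Ud_2[b]^2\dd x\dt .
\]
Divide by $|U|^2$ and shrink $U$ to a point. This gives \eqref{g20}, where $G^2$ is the density of the absolutely continuous part of $\mathfrak m$.
\end{proof}

\noindent
{\bf Step 4: Amplitude of the density oscillations}

\medskip
Let $d_l\in[0,\infty]$ denote $d_l[b]$ for $b(z)=z$. It is a pointwise counterpart of the oscillation defect measure of Feireisl \cite{F01}.

\begin{Lemma}\label{Lg2}
We have $d_2\in L^{q'}(L^{r'})$.
\end{Lemma}

\begin{proof}
By \eqref{P7}, $d_\gamma^\gamma\lesssim1+\Ov p$, so $d_\gamma\in L^\infty(L^\gamma)$. If $\gamma\ge3$, this is enough, since $d_2\le d_\gamma$ and $r'<3$.

Let $\gamma<3$. By \eqref{P6},
\[
\big(p(y,\vt)-p(z,\vt)\big)\big(T_k(y)-T_k(z)\big)\gtrsim|T_k(y)-T_k(z)|^{\gamma+1}.
\]
Lemma \ref{Lg1} and \eqref{P9} then give
\[
d_{\gamma+1}[T_k]^{\gamma+1}\lesssim\nu C[T_k]\lesssim(1+\vt)^{\alpha/2}G\,d_{\gamma+1}[T_k].
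\]
By Fatou's lemma, $d_{\gamma+1}^\gamma\lesssim(1+\vt)^{\alpha/2}G\in L^1(L^{3/2})$. Since $\gamma>\gamma_0$ and $d_l$ is non-decreasing in $l$,
\[
d_{\gamma_0}\in L^\infty(L^{\gamma_0}),\qquad d_{\gamma_0+1}\in L^{\gamma_0}(L^{3\gamma_0/2}).
\]
Set $\chi=(3-\gamma_0)/2\in(0,1)$. Then
\[
\frac{1-\chi}{\gamma_0}+\frac{\chi}{\gamma_0+1}=\frac12-\frac{(\gamma_0-1)^2}{2\gamma_0(\gamma_0+1)}\le\frac12,
\]
so $d_2\le d_{\gamma_0}^{1-\chi}d_{\gamma_0+1}^\chi$ by H\"older's inequality. The reciprocal exponents of this product in time and in space are
\[
\frac\chi{\gamma_0}=\frac{1-\lambda}2=\frac1{q'},\qquad\frac{1-\chi}{\gamma_0}+\frac{2\chi}{3\gamma_0}=\frac{3-\lambda}6=\frac1{r'}.\qedhere
\]
\end{proof}

The function $H=(\vt/\nu)^{1/2}G\lesssim(1+\vt)^{\alpha\lambda/2}G$ belongs to $L^q(L^r)$, and so does $\Div\vu$. Therefore
\begin{equation}\label{g23}
\big(H+|\Div\vu|\big)\,d_2\in L^1(Q).
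\end{equation}

\noindent
{\bf Step 5: Pointwise convergence of the density}

\medskip
With \eqref{g23} at hand, we can follow the scheme of \cite{F01}, \cite{FNP}. We first show that $\vr$ satisfies \eqref{g2}. The case $b(z)=z$ follows from Step 1. Put $\vr_k=\Ov{T_k}$ and $g_k(z)=T_k(z)-zT_k'(z)$. Then
\[
\partial_t\vr_k+\Div(\vr_k\vu)=\Ov{g_k}\,\Div\vu+C[g_k],\qquad\vr_k(0)=T_k(\vr_0).
\]
By (R), $\vr_k\in C([0,T];L^1(\Omega))$ and, for $b\in\cB$,
\begin{equation}\label{g24}
\partial_tb(\vr_k)+\Div(b(\vr_k)\vu)+\big(\vr_kb'(\vr_k)-b(\vr_k)\big)\Div\vu=b'(\vr_k)\,\Ov{g_k}\,\Div\vu+b'(\vr_k)C[g_k].
\end{equation}
Weak lower semicontinuity and \eqref{g7} give $\sup_t\|\vr_k-\vr\|_{L^1(\Omega)}\lesssim k^{1-\gamma}$. In particular, $\vr\in C([0,T];L^1(\Omega))$.

The functions $g_k$ are uniformly Lipschitz, vanish on $[0,k]$, and satisfy $0\le g_k\le T_k$. Hence $\Ov{g_k}\le\vr_k$, and $b'(\vr_k)\Ov{g_k}$ is uniformly bounded and tends to zero a.e. Likewise, $d_2[g_k]\lesssim d_2$ and $d_2[g_k]\to0$ a.e., while $|C[g_k]|\le Hd_2[g_k]$. By \eqref{g23} and dominated convergence, the right-hand side of \eqref{g24} tends to zero in $L^1(Q)$. This proves \eqref{g2}.

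Now choose $\Pi_k\in\cB$ vanishing near zero, with $0\le\Pi_k'\le1$ and $\Pi_k(z)\to z$. Set
\[
L_k(z)=z\int_1^z\frac{\Pi_k(y)}{y^2}\dd y .
\]
Then $zL_k'-L_k=\Pi_k$, $|L_k|\le z|\log z|$, and $L_k\to z\log z$. Moreover, $L_k$ is the sum of a linear function and an element of $\cB$. We use \eqref{g2} with $\varphi=1$ for $\vre$ and for $\vr$, subtract, and let $\ep\to0$. For a.a.\ $\tau$,
\[
\intO{\big(\Ov{L_k}-L_k(\vr)\big)(\tau)}=\int_0^\tau\!\!\intO{\Big(-C[\Pi_k]+\big(\Pi_k(\vr)-\Ov{\Pi_k}\big)\Div\vu\Big)}\dt .
\]
Here $C[\Pi_k]\ge0$ by \eqref{g19} and the monotonicity of $p$. Furthermore, $\Pi_k(\vr)-\Ov{\Pi_k}\to0$ a.e., and $|\Pi_k(\vr)-\Ov{\Pi_k}|\le\int|\vr-z|\dd Y(z)\le d_2$. Letting $k\to\infty$ with the help of \eqref{g23}, we find
\[
\intO{\Big(\int z\log z\dd Y(z)-\vr\log\vr\Big)(\tau)}\le0 .
\]
By strict convexity, $Y$ is a Dirac mass. Thus $\vre\to\vr$ a.e.\ in $Q$ along a subsequence.

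\medskip\noindent
{\bf Step 6: Conclusion}

\medskip
By \eqref{g11}, \eqref{g16}, and Vitali's theorem, $p_\ep$, $\vre e_\ep$, and $\vre s_\ep$ converge in $L^1(Q)$ to $p$, $\vr e$, and $\vr s$ evaluated at $(\vr,\vt)$. Together with Steps 1 and 2, this gives \eqref{g3}. It also gives the equality \eqref{g5}, since $\vre|\vue|^2\wto\vr|\vu|^2$ in $L^1(Q)$.

By (E), $\vre s_\ep\vue\wto\vr s\vu$. The same rule identifies the weak $L^2$ limits of
\[
(\mu_\ep/\vte)^{1/2}\tD\vue,\qquad(\eta_\ep/\vte)^{1/2}\Div\vue,\qquad\sqrt{\kappa_\ep}\,\Grad\log\vte
\]
with the corresponding expressions in $\vt$, $\vu$. Inequality \eqref{g4} follows by weak lower semicontinuity. The proof of Theorem \ref{Tg} is complete.

\section{Relative energy and weak-strong uniqueness}\label{w}

By a \emph{strong solution} we mean a solution $[\tvr,\tvt,\tvu]$ of \eqref{i1}--\eqref{i6} with
\[
\tvr,\tvt,\tvu\in C^1(\Ov Q),\qquad\Grad^2\tvt,\Grad^2\tvu\in C(\Ov Q),\qquad\tvr,\tvt>0\ \mbox{in}\ \Ov Q .
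\]
A tilde marks quantities evaluated on this solution.

\subsection{Relative energy}

We use the functional of Feireisl and Novotn\'y \cite{FN12}, which goes back to Dafermos \cite{Daf}. With $\vw=\vu-\tvu$ and $\tilde g=\tilde e-\tvt\tilde s+\tilde p/\tvr$, it reads
\[
\cE=\intO E,\qquad E=\frac12\vr|\vw|^2+\Phi(\vr,\vt),\qquad\Phi(\vr,\vt)=\vr e-\tvt\vr s-\tilde g\vr+\tilde p .
\]
Fix $K$ such that $\tvr,\tvt\in[2/K,K/2]$. Let $[h]_{\rm ess}$ equal $h$ where $\vr,\vt\in[1/K,K]$ and zero elsewhere, and put $[h]_{\rm res}=h-[h]_{\rm ess}$. Then
\begin{equation}\label{w1}
E\gtrsim\vr|\vw|^2+|\vt-\tvt|^2+\big[|\vr-\tvr|^2\big]_{\rm ess}+\big[1+\vr^\gamma+\vt^4+\vr|\log\vt|\big]_{\rm res}.
\end{equation}
Indeed, by \eqref{i4},
\[
\Phi(\vr,\vt)=\Phi(\vr,\tvt)+\int_{\tvt}^\vt\big(\vr c_v(\vr,z)+4az^3\big)\Big(1-\frac\tvt z\Big)\dd z .
\]
The function $\Phi(\cdot,\tvt)$ vanishes at $\tvr$ together with its derivative. Its second derivative is $\partial_\vr p/\vr>0$, and it grows like $\vr^\gamma$ by Lemma \ref{LP1}. The integral dominates $|\vt-\tvt|^2$. For $\vt\notin[1/K,K]$, it also dominates $1+\vt^4+\vr|\log\vt|$.

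\subsection{Weak-strong uniqueness}

\begin{Theorem}\label{Tw}
Let $\Omega$, $\vc f$ be as in Theorem \ref{Tg}. Assume the hypotheses of Sections \ref{CR}, \ref{TC}, except possibly \eqref{P6}; in particular,
\[
\alpha\ge\beta+\frac53,\qquad\gamma>\frac32 .
\]
Let $e\in C^2((0,\infty)^2)$ and $\kappa\in C^1(0,\infty)$. If $[\vr,\vt,\vu]$ is a weak solution with data satisfying \eqref{g1} and $[\tvr,\tvt,\tvu]$ is a strong solution with the same force, then
\[
\cE(\tau)\le c\,\cE(0)\quad\mbox{for a.a.}\ \tau\in(0,T),
\]
where $c$ depends on the weak solution only through its mass, its energy, and the norms of $\vr\log\vt$ in $L^\infty(L^1)$ and $\vt$ in $L^\alpha(L^{3\alpha})$. In particular, if the initial data agree, then $\vr=\tvr$, $\vt=\tvt$, $\vu=\tvu$ a.e.\ in $Q$.
\end{Theorem}

The proof has four steps. As in the derivation of \eqref{g7}, \eqref{g8}, the energy density and $\vr\log\vt$ belong to $L^\infty(L^1)$. Hence $\cE\in L^\infty(0,T)$. We write $y=\vt/\tvt$ and $\tilde D=\partial_t+\tvu\cdot\Grad$.

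\medskip\noindent
{\bf Step 1: Relative energy inequality}

\medskip
We recall the computation of \cite{FN12}. Test \eqref{g2}, with $b(z)=z$, by $\frac12|\tvu|^2-\tilde g$. Test \eqref{g3} by $\tvu$ and \eqref{g4} by $\tvt$. The field $\tvu$ is admissible, being a limit of compactly supported fields whose first derivatives converge boundedly a.e. Combining the results with \eqref{g5} and using $D\tilde g=-\tilde sD\tvt+D\tilde p/\tvr$, we get
\begin{align*}
[\cE]_0^\tau+\int_0^\tau\!\!\intO{\tvt\sigma}\dt\le\int_0^\tau\!\!\int_\Omega\Big(&-\vr\vw\cdot\Big(\tilde D\tvu+\frac{\Grad\tilde p}{\tvr}-\vc f\Big)-(\vr\vw\otimes\vw+p\tI-\tS):\Grad\tvu\\
&-\frac{\vc q}\vt\cdot\Grad\tvt-\vr(s-\tilde s)(\tilde D\tvt+\vw\cdot\Grad\tvt)-\frac\vr\tvr\tilde D\tilde p+\partial_t\tilde p\Big)\dd x\dt .
\end{align*}
By \eqref{i2}, the first term on the right integrates to
\[
\intO{\Big(\big(1-\vr/\tvr\big)\vw\cdot\Div\tilde\tS+\tilde\tS:\Grad\vw\Big)}.
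\]
We also have $\intO{\partial_t\tilde p}=\intO{(\tilde D\tilde p+\tilde p\,\Div\tvu)}$. The terms that involve the weak solution only through the values of $\vr$, $\vt$ thus add up to
\[
F(\vr,\vt)=(\tilde p-p)\Div\tvu+\Big(1-\frac\vr\tvr\Big)\tilde D\tilde p-\vr(s-\tilde s)\tilde D\tvt .
\]
Equations \eqref{i1}, \eqref{i3} for the strong solution and the relation $\vr^2\partial_\vr s=-\partial_\vt p$ show that, at $(\tvr,\tvt)$,
\[
F=\partial_\vr F=0,\qquad\partial_\vt F=-\tvr\tilde D\tilde s=-\frac1\tvt\big(\tilde\tS:\Grad\tvu-\Div\tilde{\vc q}\big).
\]
Using Taylor's formula for the essential part, and Lemma \ref{LP1} with \eqref{w1} for the residual part, we obtain
\[
\big|F+(y-1)(\tilde\tS:\Grad\tvu-\Div\tilde{\vc q})\big|\lesssim E .
\]
We integrate $(y-1)\Div\tilde{\vc q}$ by parts and arrive at
\begin{equation}\label{w2}
[\cE]_0^\tau+\int_0^\tau\!\!\intO{(I_v+I_h)}\dt\le c\int_0^\tau\Big(\cE+\intO{\big(|\vr-\tvr|+|\vr s-\vr\tilde s|\big)|\vw|}\Big)\dt,
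\end{equation}
where
\begin{align*}
I_v&=y^{-1}\tS:\Grad\vu-\tS:\Grad\tvu-\tilde\tS:\Grad\vu+y\,\tilde\tS:\Grad\tvu,\\
I_h&=\tvt\kappa|\Grad\log\vt|^2+\frac{\vc q}\vt\cdot\Grad\tvt+\tilde{\vc q}\cdot\Grad y .
\end{align*}
Put $\tM=\Grad\vu-y\Grad\tvu$. Completing the squares as in \cite[Section 4.2]{FNS}, we have
\begin{align}
I_v&=y^{-1}\tS(\vt,\tM):\tM+\big(\tS(\vt,\Grad\tvu)-\tilde\tS\big):\tM,\label{w3}\\
I_h&=\tvt\kappa|\Grad\log y|^2+(\tvt\kappa-\vt\tilde\kappa)\,\Grad\log\tvt\cdot\Grad\log y .\label{w4}
\end{align}
We introduce the following functions of time, all of them in $L^1(0,T)$:
\begin{equation}\label{w5}
\cD_v=\intO{\frac{\tS(\vt,\tM):\tM}{\vt}},\qquad\cD_h=\intO{\kappa|\Grad\log y|^2},\qquad\mathcal H=\intO{[(1+\vt)^\alpha]_{\rm res}}.
\end{equation}
Since $\Grad\vw=\tM+(y-1)\Grad\tvu$, relations \eqref{P9} and \eqref{w1} give
\begin{equation}\label{w6}
\|V\|_{L^2(\Omega)}^2\lesssim\cD_v+\cE,\qquad\mbox{where}\quad V=(1+\vt)^{-(1+\beta)/2}|\tD\vw| .
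\end{equation}

\noindent
{\bf Step 2: High temperatures}

\medskip
We claim that, for every $\delta>0$,
\begin{equation}\label{w7}
\mathcal H\le\delta\cD_h+c(\delta)\cE .
\end{equation}
For large $L$, we have $|\{y(t,\cdot)>L\}|\le cL^{-4}\le|\Omega|/2$. The function $v=(y^{\alpha/2}-L^{\alpha/2})^+$ satisfies $|\Grad v|^2\lesssim\kappa|\Grad\log y|^2$. By (P) with the weight $1_{\{y\le L\}}$, we get $\|v\|^2_{L^6(\Omega)}\lesssim\cD_h$. Therefore
\[
\int_{\{y>2L\}}(1+\vt)^\alpha\dd x\lesssim\intO{v^2}\lesssim L^{-8/3}\cD_h,
\]
with constants independent of $L$. On $\{y\le2L\}$ we have $[(1+\vt)^\alpha]_{\rm res}\le c(L)E$. This proves \eqref{w7}.

\medskip\noindent
{\bf Step 3: Dissipative terms}

\medskip
Since $(\tvt\kappa-\vt\tilde\kappa)^2/\kappa\lesssim E+[(1+\vt)^\alpha]_{\rm res}$, Young's inequality in \eqref{w4} gives
\begin{equation}\label{w8}
\intO{I_h}\ge c_1\cD_h-c(\cE+\mathcal H),\qquad c_1>0 .
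\end{equation}

In \eqref{w3}, we split the last term as
\[
[\tS(\vt,\Grad\tvu)]_{\rm res}:\tM+(1-y)\,\tB:\Grad\tvu+\tB:\Grad\vw,\qquad\tB=[\tS(\vt,\Grad\tvu)]_{\rm ess}-\tilde\tS .
\]
The matrix $\tB$ is symmetric and bounded, and $|\tB|^2\lesssim E$. Hence the second summand is $O(E)$. For the first one, we use the Cauchy-Schwarz inequality for the non-negative form $\tS(\vt,\cdot):\cdot$, together with $\vt(\mu+\eta)\lesssim(1+\vt)^\alpha$. Its integral is at most $\delta\cD_v+c(\delta)\mathcal H$ in absolute value.

The third summand contains $\Div\vw$, which the dissipation need not control pointwise. We move the singular integral in (K) onto $\tB$:
\[
\intO{\tB:\Grad\vw}=\intO{\hat\tB:\tD\vw},\qquad\hat\tB=\tB+\tfrac12\cR[{\rm tr}\,\tB].
\]
As $\tB$ is bounded, $\intO{|\hat\tB|^l}\le c(l)\intO{|\tB|^l}\le c(l)\cE$ for \emph{every} $l\in[2,\infty)$. Since $1+\beta=\lambda\alpha$, Young's inequality gives
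\begin{align*}
\Big|\intO{\hat\tB:\tD\vw}\Big|&\le\delta\|V\|_{L^2(\Omega)}^2+c(\delta)\intO{(1+\vt)^{\lambda\alpha}|\hat\tB|^2}\\
&\le\delta\|V\|_{L^2(\Omega)}^2+c(\delta)\Big(\mathcal H+\intO{\big(|\hat\tB|^2+|\hat\tB|^{\frac2{1-\lambda}}\big)}\Big)\\
&\le\delta\|V\|_{L^2(\Omega)}^2+c(\delta)(\mathcal H+\cE).
\end{align*}
Using \eqref{w6} and fixing $\delta$ small, we obtain $\intO{I_v}\ge c_1\cD_v-c(\cE+\mathcal H)$. We add \eqref{w8}, and only then apply \eqref{w7}. The result is
\begin{equation}\label{w9}
\intO{(I_v+I_h)}\ge c_2\big(\|V\|_{L^2(\Omega)}^2+\cD_h\big)-c\,\cE,\qquad c_2>0 .
\end{equation}

\noindent
{\bf Step 4: Convective remainder}

\medskip
Put $N(t)=1+\|\vt(t,\cdot)\|_{L^{3\alpha}(\Omega)}$, so that $N\in L^\alpha(0,T)$. By (K),
\begin{equation}\label{w10}
\|\vw\|_{L^{r^*}(\Omega)}\lesssim N^{(1+\beta)/2}\|V\|_{L^2(\Omega)} .
\end{equation}
By \eqref{P8} and \eqref{w1},
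\[
|\vr-\tvr|+|\vr s-\vr\tilde s|\lesssim\sqrt E+\big[\vr+\vr^{\Gamma/3}+\vr\vt^{1/2}\big]_{\rm res}+\vr|\log y|+[\vt^3]_{\rm res}.
\]
We estimate the four contributions to \eqref{w2} in turn.

First, as $r^*>2$, \eqref{w10} gives $\intO{\sqrt E|\vw|}\le\delta\|V\|_{L^2(\Omega)}^2+c(\delta)N^{1+\beta}\cE$.

Second, by \eqref{P4} and \eqref{w1},
\[
\big[\vr+\vr^{\Gamma/3}+\vr\vt^{1/2}\big]_{\rm res}|\vw|\lesssim\vr|\vw|^2+\big[\vr+\vr^{2\Gamma/3-1}+\vr\vt\big]_{\rm res}\lesssim E .
\]

Third, \eqref{w1} implies $\intO{\vr|\log y|}\lesssim\sqrt\cE+\cE\lesssim\sqrt\cE$. Thus $\|\log y\|_{L^6(\Omega)}^2\lesssim\cD_h+\cE$ by (P), and
\[
\intO{\vr|\log y||\vw|}\le\|\sqrt\vr\|_{L^3(\Omega)}\|\log y\|_{L^6(\Omega)}\|\sqrt\vr\vw\|_{L^2(\Omega)}\le\delta\cD_h+c(\delta)\cE .
\]

Finally, the second number in \eqref{g13} is at most one. Hence, by \eqref{w1} and \eqref{w10},
\[
\intO{[\vt^3]_{\rm res}|\vw|}\lesssim\|[\vt]_{\rm res}\|_{L^4(\Omega)}^{8/3}N^{1/3}\|\vw\|_{L^{r^*}(\Omega)}\le\delta\|V\|_{L^2(\Omega)}^2+c(\delta)N^{\beta+5/3}\cE^{4/3}.
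\]

For small $\delta$, the terms carrying the factor $\delta$ are absorbed by \eqref{w9}. Since $\cE$ is bounded and $\beta+\frac53\le\alpha$, inequality \eqref{w2} becomes
\[
\cE(\tau)\le\cE(0)+c\int_0^\tau N^\alpha\cE\dt .
\]
Gronwall's lemma gives the asserted estimate. If $\cE(0)=0$, then \eqref{w1} shows that the two solutions coincide. This proves Theorem \ref{Tw}.

\section{Optimality of the exponents}\label{o}

The two conditions in \eqref{i8} are exactly what is needed for the energy and entropy bounds to rule out concentrations in the fluxes.

\begin{Proposition}\label{Po}
Let $\mu=(1+\vt)^{-\beta}$, $\eta=0$, $\kappa=(1+\vt)^\alpha$, where $\beta>-1$, $\alpha>\frac53$, and let $\gamma>\frac32$. If \eqref{i8} fails, there is a family of fields $[\vr,\vt,\vu]$ with $\vr>0$, $\vt\ge1$, $\vu|_{\partial\Omega}=0$, and
\begin{equation}\label{o1}
\sup_t\intO{\big(\vr|\vu|^2+\vr^\gamma+\vt^4\big)}+\intQ{\sigma}\lesssim1,
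\end{equation}
for which $\vt^3\vu$ or $\vr\vu\otimes\vu$ is not equi-integrable in $Q$.
\end{Proposition}

\begin{proof}
Assume $0\in\Omega$, and let $B_h$ be the ball of radius $h$ centered at $0$. Fix $\phi\in\DC(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $B_1$, and a non-zero $\vc v\in\DC(B_1;R^3)$. Let $\Lambda\to\infty$. For $t<\tau$, set
\[
\vt^{\alpha/2}=1+\Lambda^{\alpha/2}\phi(x/h),\qquad\vu=\Lambda^{(\alpha+\beta+1)/2}\vc v(x/h),\qquad\vr=\vr_\Lambda1_{B_h}+1_{\Omega\setminus B_h}.
\]
For $t>\tau$, set $[\vr,\vt,\vu]=[1,1,0]$. Then $\intQ\sigma\lesssim\tau h\Lambda^\alpha$.

If $\alpha\le\beta+\frac53$, choose $h=\Lambda^{-4/3}$, $\tau=\Lambda^{4/3-\alpha}$, and $\vr_\Lambda=\Lambda^{-(\alpha+\beta+1)}$. Then \eqref{o1} holds, while $\intQ{\vt^3|\vu|}\approx\Lambda^{(\beta+5/3-\alpha)/2}\ge1$.

If $\alpha>\beta+\frac53$ and $\gamma(2\alpha-\beta-1)\le3\alpha$, choose $h=\Lambda^{-\alpha}$, $\tau=T$, and $\vr_\Lambda=\Lambda^{2\alpha-\beta-1}$. Then \eqref{o1} holds, while $\intQ{\vr|\vu|^2}\approx1$.

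In both cases, the measure of the support of $\vu$ tends to zero.
\end{proof}

These fields are not solutions, so Proposition \ref{Po} is not a non-existence result. It shows that compactness of the fluxes outside the range \eqref{i8} would have to come from information beyond the energy and entropy bounds.

\end{document}
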